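\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The $e$-positivity of Lucas binomial differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let $a<b\le c<d$ be positive integers with $ad=bc$. Dai, Qiu, Wang and Zhang settled a conjecture of Bergeron by showing that the signed difference $(-1)^{a+1}(L_{b,c}-L_{a,d})$ of Lucas binomial coefficients lies in $\N[e_1,e_2,h_2]$. We determine exactly when it lies in $\N[e_1,e_2]$. This happens for every odd $a$, and for even $a$ it happens in four explicit families. We also prove that, with nonnegative real coefficients, $h_2=e_1^2-e_2$ can always be replaced by $e_1^2-e_2/a$. As $a\to\infty$, the best constant $C$ for which $e_1^2-Ce_2/a$ can be used is $\log^2(1+\sqrt2)$.
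\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bergeron asked whether $\qbinom{b+c}{b}_q-\qbinom{a+d}{a}_q$ has nonnegative coefficients when $ad=bc$ and $a$ is the least of the four parameters. Zanello \cite{Zan} treated $a\le3$, and Amdeberhan and Beck \cite{AB} proved the inequality at $q=1$. Bergeron \cite{Ber} also posed a version of the question in which $q$-integers are replaced by Lucas polynomials. That version is the subject of this paper.

Let $e_i=e_i[X]$ and $h_i=h_i[X]$ be the elementary and complete homogeneous symmetric functions in an alphabet $X$ with at least two letters. We omit $X$ from the notation. The \emph{Lucas polynomials} and the \emph{Lucas binomial coefficients} are given by
\[
U_0:=0,\qquad U_1:=1,\qquad U_{n+1}:=e_1U_n+e_2U_{n-1},\qquad L_{r,s}:=\prod_{i=1}^r\frac{U_{s+i}}{U_i}.
\]
An element of $\Z[e_1,e_2]$ is \emph{$e$-positive} if it lies in $\N[e_1,e_2]$. Every $L_{r,s}$ is $e$-positive by Sagan and Savage \cite{SS}, and so is every quotient $U_{mn}/U_n$, by the factorization into Lucas atoms of Sagan and Tirrell \cite{ST}.

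Throughout, $a<b\le c<d$ are positive integers with $ad=bc$, and
\[
D:=(-1)^{a+1}(L_{b,c}-L_{a,d}).
\]
Bergeron \cite[Conjecture~10.1]{Ber} conjectured that $D$ or $-D$ is Schur positive in two variables. Dai, Qiu, Wang and Zhang proved the following stronger statement.

\begin{theorem}[{\cite[Theorem~1.2]{DQWZ}}]\label{thm:known}
We have $D\in\N[e_1,e_2,h_2]$, and the monomial of $D\in\Z[e_1,e_2]$ with the highest power of $e_1$ is $e_1^{ad-2a-2}e_2^{a+1}$, with coefficient $1$.
\end{theorem}

Since $h_2=e_1^2-e_2$, this is weaker than $e$-positivity. The same authors proved that $D$ is $e$-positive when $a=1$ \cite[Lemma~3.2]{DQWZ}, and observed that it is not $e$-positive for $(a,b,c,d)=(2,4,4,8)$. Our first two theorems decide $e$-positivity for every quadruple.

\begin{theorem}\label{thm:odd}
If $a$ is odd, then $L_{b,c}-L_{a,d}\in\N[e_1,e_2]$.
\end{theorem}

\begin{theorem}\label{thm:even}
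Let $a$ be even. Then $L_{a,d}-L_{b,c}\in\N[e_1,e_2]$ if and only if its coefficient of $e_2^{ad/2}$ is nonnegative. This happens exactly in the following cases:
\begin{enumerate}
\item[(i)] $b=a+1$;
\item[(ii)] $a+d=b+c+1$ and $d$ is even;
\item[(iii)] $\{b,c\}=\{a+3,2a\}$;
\item[(iv)] $(a,b,c,d)=(10m,10m+5,16m,16m+8)$ for an integer $m\ge4$.
\end{enumerate}
\end{theorem}

The substitution $e_1\mapsto1+q$, $e_2\mapsto-q$ sends $L_{r,s}$ to $\qbinom{r+s}{r}_q$. Brittenham, Carroll, Petersen and Thomas \cite{BCPT} used it to show that the \emph{$\gamma$-vector} of $\qbinom{r+s}{r}_q$, that is, its coefficient vector in the basis $q^j(1+q)^{rs-2j}$, alternates in sign. In this language, our theorems say that the $\gamma$-vector of $\qbinom{b+c}{b}_q-\qbinom{a+d}{a}_q$ weakly alternates exactly when $a$ is odd or one of (i)--(iv) holds.

In the remaining cases a third generator is needed, but one much closer to $e_1^2$ than $h_2$ suffices. For $\theta\ge0$, let $\cC(\theta)$ be the set of polynomials in $e_1$, $e_2$ and $e_1^2-\theta e_2$ with nonnegative real coefficients. These cones increase with $\theta$, and Theorem~\ref{thm:known} gives $D\in\cC(1)$.

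\begin{theorem}\label{thm:cone}
We always have $D\in\cC(1/a)$. Moreover, let $C>0$.
\begin{enumerate}
\item[(a)] If $C>\log^2(1+\sqrt2)=0.776\ldots$, then $D\in\cC(C/a)$ whenever $a$ is sufficiently large in terms of $C$.
\item[(b)] If $C<\log^2(1+\sqrt2)$, then $D\notin\cC(C/a)$ for $(a,b,c,d)=(m^2,m^2+m,m^2+m,(m+1)^2)$ and every sufficiently large even $m$.
\end{enumerate}
\end{theorem}

We do not determine the least $\theta$ with $D\in\cC(\theta)$ for an individual quadruple when this number is positive.

To prove $e$-positivity, we set $e_1=x$ and $e_2=1$, and write $D$ as a sum of explicit quotients of products. The summands may have poles, so their expansions at $x=0$ and at $x=\infty$ differ, although both add up to $D$. The first expansion controls the low powers of $x$, the second controls the high powers, and the two ranges meet. Section~\ref{sec:background} establishes this criterion. Sections~\ref{sec:odd} and~\ref{sec:even} prove Theorems~\ref{thm:odd} and~\ref{thm:even}. Section~\ref{sec:cone} proves Theorem~\ref{thm:cone} by locating the zeros of $D$.

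\section{Preliminaries}\label{sec:background}

Subsection~\ref{sec:lucas} introduces a change of variables. Subsections~\ref{sec:infinity} and~\ref{sec:origin} treat the high and the low coefficients, respectively.

\subsection{Lucas polynomials in one variable}\label{sec:lucas}

The polynomial $D$ is homogeneous when $\deg e_i=i$, so nothing is lost by setting $e_1=x$ and $e_2=1$. We do so from now on. Put $x=\xi-\xi^{-1}$ and
\[
S_n:=\xi^n-\xi^{-n},\qquad C_n:=\xi^n+\xi^{-n}.
\]
Let $E_n:=S_n$ for even $n$ and $E_n:=C_n$ for odd $n$. Binet's formula (compare \cite[Lemma~2.2]{DQWZ}) reads
\begin{equation}\label{eq:binet}
U_n=\frac{E_n}{C_1},\qquad L_{r,s}=\prod_{i=1}^r\frac{E_{s+i}}{E_i}=\xi^{rs}\qbinom{r+s}{r}_q\quad\text{with } q=-\xi^{-2}.
\end{equation}
All identities between the $S_n$ and $C_n$ below follow from
\[
S_mS_n=C_{m+n}-C_{m-n},\qquad C_mC_n=C_{m+n}+C_{m-n},\qquad S_mC_n=S_{m+n}+S_{m-n}.
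\]
We group consecutive factors in pairs. For $f\ge1$, $n\ge0$ and even $s\ge0$, let
\[
W_f:=S_fC_{f+1}=S_{2f+1}-S_1,\qquad K_{n,s}:=\prod_{i=1}^n\frac{W_{s+2i}}{W_{2i}}.
\]
Since $W_{2i}=E_{2i}E_{2i+1}$, we have
\begin{equation}\label{eq:LK}
L_{2n+1,s}=U_{s+1}K_{n,s},\qquad L_{2n+1,s+1}=U_{s+2n+2}K_{n,s},\qquad L_{2n,s+1}=U_{2n+1}K_{n,s}.
\end{equation}

When $b=a+1$, the difference $D$ telescopes into polynomials.

\begin{lemma}\label{lem:adjacent}
If $b=a+1$, then $c=ag$ and $d=bg$ for an integer $g\ge2$, and
\[
D=\sum_{i=1}^{g-1}(-1)^{(i-1)a}L_{a-1,d-i+1}\,\frac{U_{b(g-i)}}{U_b}.
\]
In particular, $D$ is $e$-positive if $a$ is even or $g=2$.
\end{lemma}

\begin{proof}
The integer $g$ exists because $a$ and $b$ are coprime. For $1\le i\le g$, let $s=d-i+1$, $f=ia+1$ and $H_i=L_{a,s}U_f/U_b$. Then $H_1=L_{a,d}$, $H_g=L_{b,c}$, and
\[
H_{i+1}-H_i=\frac{L_{a-1,s}}{U_aU_b}\,(U_{f+a}U_s-U_fU_{s+a}).
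\]
By \eqref{eq:binet}, the last factor equals $(-1)^fU_aU_{s-f}$; this is Vajda's identity. Finally, $s-f=b(g-i)$.
\end{proof}

\subsection{Coefficient extraction at infinity}\label{sec:infinity}

Call a rational function of $\xi$ \emph{positive} if its Laurent expansion in descending powers of $\xi$ has nonnegative coefficients. We say that $F$ has \emph{cost at most $\mu$} if $C_1F/S_1^\mu$ is positive. This property is preserved by sums. It is also preserved by increasing $\mu$, since $1/S_1$ is positive. The next lemma is the analogue for our basis of the extraction formula in \cite[Proposition~2.4]{DQWZ}.

\begin{lemma}\label{lem:infinity}
If a polynomial $F$ in $x$ has cost at most $\mu$, then $[x^m]F\ge0$ for $m\ge\mu-1$.
\end{lemma}

\begin{proof}
For $i\ne m$, the series $(i-m)C_1S_1^{i-m-1}=\xi\frac{d}{d\xi}S_1^{i-m}$ has constant term $0$, whereas $C_1/S_1$ has constant term $1$. Hence $[x^m]F$ is the constant term of $C_1F/S_1^{m+1}$.
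\end{proof}

\begin{lemma}\label{lem:cost}
Let $n,l\ge1$, let $s\ge0$ be even, and let $i,j\ge0$ with $i+j+l$ odd.
\begin{enumerate}
\item[(a)] The functions $C_n$, $1/S_n$ and $\prod_{h=1}^nS_{s+2h}/S_{2h}$ are positive.
\item[(b)] The functions $S_n$, $1/C_n$ and $C_iC_j+S_1S_l$ become positive after division by $S_1$.
\end{enumerate}
Thus, if $C_1F$ is a product of factors from \textup{(a)} and $\mu$ factors from \textup{(b)}, then $F$ has cost at most $\mu$.
\end{lemma}

\begin{proof}
In (a), $1/S_n$ is a geometric series, and the product is a power of $\xi$ times a Gaussian polynomial in $\xi^{-4}$. In (b), $S_n/S_1$ is a sum of powers of $\xi$, and $1/(S_1C_n)=(S_n/S_1)/S_{2n}$. The positive series $C_iC_j/S_1$ contains $\xi^{-l}$ with coefficient at least $1$, which cancels the negative monomial of $S_l$.
\end{proof}

\subsection{Coefficient estimates at the origin}\label{sec:origin}

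Near $x=0$ we take $\xi=(x+\sqrt{x^2+4})/2$. For $n\ge1$, the factorization of the Chebyshev polynomials gives
\begin{equation}\label{eq:cheb}
S_n=nx\prod_{\substack{0<j\le n\\ j\text{ even}}}\bigl(1+w(j/n)x^2\bigr),\qquad
C_n=2\prod_{\substack{0<j\le n\\ j\text{ odd}}}\bigl(1+w(j/n)x^2\bigr),
\end{equation}
where $w(t):=(2\sin(\pi t/2))^{-2}$, and a factor with $j=n$ is taken with exponent $1/2$. The function $w$ decreases on $(0,1]$.

A \emph{term} is a positive constant times a quotient of products of factors $S_n$ and $C_n$ with $n\ge1$. Its \emph{order} is its order of vanishing at $x=0$, that is, the number of factors $S_n$ in the numerator minus the number in the denominator. By \eqref{eq:cheb}, a term $T$ of order $o$ is a positive multiple of a finite product $x^o\prod_{0<t\le1}(1+w(t)x^2)^{n_t}$. Define
\[
\nu_t(T):=\sum_{t'\le t}n_{t'},\qquad \kappa(T):=24\sum_tn_tw(t).
\]
Both quantities are additive under products. Expanding at $x=0$ gives $\kappa(S_n)=n^2-1$ and $\kappa(C_n)=3n^2$. For $t<1$, we have $\nu_t(S_n)=\fl{nt/2}$ and $\nu_t(C_n)=\fl{(nt+1)/2}$. At $t=1$, these values are $(n-1)/2$ and $n/2$.

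For an integer $J\ge0$, call a term $T$ of order $o$ \emph{$J$-good} if the Taylor coefficients of $x^{-o}T$ are nonnegative up to degree $2J+2$.

\begin{lemma}\label{lem:origin}
Let $T$ be a term.
\begin{enumerate}
\item[(a)] If $\kappa(T)\ge0$, then $T$ is $0$-good.
\item[(b)] Let $R\ge1$. If all indices in the denominator of $T$ are at most $R$, and $\nu_t(T)\ge J$ for $1/R\le t\le1$, then $T$ is $J$-good.
\end{enumerate}
Both hypotheses persist when $T$ is multiplied by $S_n$ or $C_n$.
\end{lemma}

\begin{proof}
Only (b) needs proof. Let $y=x^2$, and let $t_1<\cdots<t_k$ be the points with $n_t\ne0$. Write $w_i=w(t_i)$, $w_{k+1}=0$, $N_i=\nu_{t_i}(T)$ and $N_0=0$. We claim that, modulo $y^{J+2}$, the product of the first $i$ factors $(1+w(t)y)^{n_t}$ is a nonnegative combination of the series
\[
y^j(1+w_{i+1}y)^{N_i-j}\qquad(0\le j\le J+1),
\]
where only $j\le N_i$ occurs if $i=0$ or $t_i<1/R$. This is clear for $i=0$. To pass from $i-1$ to $i$, multiply by the $i$th factor and use
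\[
y^j(1+w_iy)^{N_i-j}=\sum_{l\ge0}\binom{N_i-j}{l}(w_i-w_{i+1})^l\,y^{j+l}(1+w_{i+1}y)^{N_i-j-l}.
\]
If $t_i<1/R$, all exponents met so far are positive integers. Then $N_i-j$ is a nonnegative integer, and the claim follows. If $t_i\ge1/R$, then $N_i\ge J$, so the binomial coefficient is nonnegative whenever $j+l\le J+1$. The case $i=k$ is the assertion.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\delta\in\{0,1\}$, and let $F$ be a polynomial in $x$ whose exponents all have the parity of $\delta$. Suppose that $F$ has cost at most $\delta+2J+5$ and is a sum of $J$-good terms of order at least $\delta$. Then $F$ has nonnegative coefficients.
\end{corollary}

\begin{proof}
The decomposition gives $[x^m]F\ge0$ for $m\le\delta+2J+2$. Lemma~\ref{lem:infinity} gives it for $m\ge\delta+2J+4$.
\end{proof}

We record some bounds for $\nu_t$. The identity $\fl{y/2}+\fl{(y+1)/2}=\fl y$ and the value $\nu_1(W_f)=f$ give
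\begin{equation}\label{eq:nuW}
\fl{ft}\le\nu_t(W_f)\le\fl{(f+1)t},\qquad\text{hence}\qquad \nu_t(W_{f+s}/W_f)\ge\fl{(s-1)t}.
\end{equation}
Since $U_m$ is a polynomial, $\nu_t(U_m)$ is nondecreasing in $t$. For $R\ge3$, it follows that
\begin{equation}\label{eq:nuU}
\nu_t(U_m)\ge1\quad(t\ge1/R)\qquad\text{if $m\ge R$ is odd or $m\ge2R$ is even.}
\end{equation}

\begin{lemma}\label{lem:pair}
Let $n,g,\lambda$ be positive integers with $\lambda n\ge g$, and put $R=2n+2g+1$. Let $s>\lambda R$ be even, let $m$ be as in \eqref{eq:nuU}, and let $N\in\{R-1,R\}$. Then
\[
\nu_t\Bigl(\frac{U_mK_{n,s}}{E_{2n+2}\cdots E_N}\Bigr)\ge\lambda n-g+1\qquad(1/R\le t\le1).
\]
\end{lemma}

\begin{proof}
Let $h=\fl{Rt}\ge1$. By \eqref{eq:nuW}, $\nu_t(K_{n,s})\ge\lambda nh$, and each of the $g$ pairs in $E_{2n+2}\cdots E_R$ contributes at most $h$. The total is at least $(\lambda n-g)h+1$.
\end{proof}

\section{Lucas binomial differences for odd \texorpdfstring{$a$}{a}}\label{sec:odd}

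In Subsection~\ref{sec:chain} we join $L_{a,d}$ to $L_{b,c}$ by a chain of rational functions whose increments are sums of terms. In Subsection~\ref{sec:odd-proof} we verify the hypotheses of Corollary~\ref{cor:criterion}.

The case $a=1$ is \cite[Lemma~3.2]{DQWZ}, which states that $L_{b,c}-L_{1,bc}\in\N[e_1,e_2]$ for all positive $b,c$. The quadruple $(3,4,6,8)$ is covered by Lemma~\ref{lem:adjacent}. We therefore fix an odd $a\ge3$ and exclude this quadruple.

\subsection{A chain between the two coefficients}\label{sec:chain}

Let $\delta\in\{0,1\}$ be the parity of $ad$, and put
\[
n_0:=\frac{a-1}2,\quad s_0:=d-\delta,\quad \beta:=\fl{b/2},\quad \sigma:=2\fl{c/2},\quad J:=\Bigl\lfloor\frac{b-3}4\Bigr\rfloor.
\]
Define
\[
\ell_0:=\begin{cases}a+d,&\delta=1,\\ d+1,&\delta=0,\end{cases}\qquad
\ell:=\begin{cases}b+c,&b,c\text{ odd},\\ c+1,&b\text{ odd, }c\text{ even},\\ b+1,&b\text{ even},\end{cases}\qquad
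P:=\frac{bc+1-\ell}2.
\]
Then $L_{a,d}=U_{\ell_0}K_{n_0,s_0}$ by \eqref{eq:LK}. We have $P=\beta(\sigma-1)$ if $b$ and $c$ are both even, and $P=\beta\sigma$ otherwise. Since $\sigma\ge2\beta$, it follows that
\begin{equation}\label{eq:P}
(\beta-1)\sigma\le P\le\beta\sigma,\qquad P\ge\beta(c-1)\ge(b-1)^2/2.
\end{equation}
The integer $p:=(\ell_0-\ell)/2=P-n_0s_0$ satisfies $1\le p\le(d-b)/2$.

The increments are computed from two identities. The first is
\begin{equation}\label{eq:Delta}
\Delta(f;i,j):=W_{f+i}W_{f+j}-W_fW_{f+i+j}=S_iS_j\bigl(C_iC_j+S_1S_{2f+i+j+1}\bigr).
\end{equation}
The second is
\begin{equation}\label{eq:Y}
Y:=W_{a+1+p}E_\ell-W_{a+1}E_{\ell+2p}=
\begin{cases}
S_p\bigl(C_pC_{|\ell-2a-3|}+S_1S_{\ell+p}\bigr),&\delta=0,\\
S_{2p}S_{\ell-2a-3}+S_1S_pC_{\ell+p},&\delta=1.
\end{cases}
\end{equation}
Both follow on substituting $W_f=S_{2f+1}-S_1$. When $\delta=1$ we have $b,c\ge a+2$, so $\ell-2a-3\ge1$.

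For $r\ge2$ and even $s$, let
\[
G_{r,s}:=\frac{K_{r-2,s}}{W_{2r-2}W_{2r}}.
\]
In particular, $G_{2,s}=1/(W_2W_4)$ does not depend on $s$. Call $(r,s)$ \emph{admissible} if
\[
2\le r\le\beta,\qquad s+2r\ge\sigma+2\beta+2,\qquad P<r(s-2).
\]

\begin{lemma}\label{lem:chain}
The polynomial $D$ is the sum of the following expressions, in which every $G_{r,s}$ has $(r,s)$ admissible:
\begin{enumerate}
\item[(A)] $K_{n_0,s_0}Y/(C_1W_{a+1})=U_{s_0+a}G_{n_0+1,s_0}S_{s_0+a-1}Y$;
\item[(B)] finitely many products $U_\ell G_{r,s}\Delta(f;i,j)$ with $f,i,j\ge1$;
\item[(C)] if $b$ and $c$ are both even, the expression
\[
\frac{K_{\beta-1,c}(S_{b-1}+S_1)}{C_1S_b}=U_\ell G_{\beta,c+2}W_{c+2}(S_{b-1}+S_1).
\]
\end{enumerate}
In a product \textup{(B)} with $r=2$ we have $j\ge i-2$; moreover $i\ge4$ if $b=4$, and $i\ge5J$ if $b\ge7$.
\end{lemma}

\begin{proof}
The pair $(n_0+1,s_0)$ is admissible. Indeed, the first condition follows from $3\le a<b$, the second from $a+d>b+c$, and the third from $p<d-b\le s_0-a-1$. In particular, $(n,s)=(n_0,s_0)$ satisfies
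\begin{equation}\label{eq:inv}
1\le n\le\beta-1,\qquad s+2n\ge\sigma+2\beta-2,\qquad ns\le P\le(n+1)s.
\end{equation}
For a pair satisfying \eqref{eq:inv} with $s$ even, put
\[
f:=2n+2+P-ns,\qquad H_{n,s}:=U_\ell K_{n,s}\frac{W_f}{W_{2n+2}}.
\]
Note that $f-s=P-(n+1)(s-2)$. The difference $H_{n_0,s_0}-L_{a,d}$ is (A). From any pair $(n,s)\ne(\beta-1,\sigma)$ we make one of two moves.

Suppose first that $n\le\beta-2$ and $P\ge(n+1)(s-2)$. We move to $(n+1,s-2)$. Since $s\ge\sigma+2>2n+4$, we have $P\le(n+1)s<(n+2)(s-2)$. Thus \eqref{eq:inv} is preserved and $(n+2,s)$ is admissible. From $K_{n+1,s-2}=K_{n,s}W_s/W_{2n+2}$ we get
\[
H_{n+1,s-2}-H_{n,s}=U_\ell G_{n+2,s}\,\Delta(2n+4;\,s-2n-4,\,f-s),
\]
which is zero or of type (B).

Otherwise we move to $(n,s-2)$. Here $P\le(n+1)(s-2)$ and $s+2n\ge\sigma+2\beta$. For $n=\beta-1$, both inequalities follow from $s\ge\sigma+2$. For $n\le\beta-2$, the first holds strictly by assumption. If the second failed, then $2(n+1)$ and $s-2$ would have sum $(2\beta-2)+\sigma$, with $2(n+1)\le2\beta-2\le\sigma$. This would give $(n+1)(s-2)\le(\beta-1)\sigma\le P$, a contradiction. Thus \eqref{eq:inv} is again preserved, and
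\[
H_{n,s-2}-H_{n,s}=U_\ell G_{n+1,s}\,\Delta(f;\,2n,\,s-f).
\]
This is zero if $f=s$, and otherwise $(n+1,s)$ is admissible.

Each move lowers $s$, so we arrive at $(\beta-1,\sigma)$. If $b$ and $c$ are not both even, then $f=\sigma+2\beta$ there, and $H_{\beta-1,\sigma}=U_\ell K_{\beta,\sigma}=L_{b,c}$ by \eqref{eq:LK}. If both are even, then $f=\beta+c$ and
\[
L_{b,c}-H_{\beta-1,c}=\frac{K_{\beta-1,c}}{C_1S_b}\,(C_{c+1}S_{b+c}-W_{\beta+c}),
\]
which is (C).

Products with $r=2$ arise only for $a=3$, from initial moves $(1,s_0)\to\cdots\to(1,s_1)$. We replace them by their sum
\[
H_{1,s_1}-H_{1,s_0}=U_\ell G_{2,s_0}\Delta(4+P-s_0;\,i,\,j),\qquad i=s_0-s_1,\quad j=s_0+s_1-2-P.
\]
Since $P\le2s_1$, we have $j\ge i-2$. If $b=4$, then $c\ge9$ and $i=d-\sigma\ge4$. If $b\ge7$, the next move is of the first kind, so $P\ge2(s_1-2)$. Using $\ell-1\ge b+4\delta$, we obtain
\[
i\ge s_0-2-\frac P2\ge\frac{b(c+3)}{12}-2.
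\]
Since $3\mid bc$, we have $c\ge9$, and $c\ge12$ when $b\ge11$. Hence $i\ge5=5J$ for $7\le b\le10$, and $i\ge5b/4-2\ge5J$ for $b\ge11$.
\end{proof}

\begin{example}
For $(a,b,c,d)=(3,5,6,10)$, the decomposition is
\begin{align*}
D&=\frac{W_{12}S_2(C_2^2+S_1S_9)}{C_1W_2W_4}+\frac{C_7S_4S_2(C_4C_2+S_1S_{19})}{C_1W_2W_4}\\
&=U_{11}\cdot(x^{12}+11x^{10}+45x^8+84x^6+71x^4+25x^2+4).
\end{align*}
Both summands in the first line have poles at the zeros of $U_5$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:odd}}\label{sec:odd-proof}

Expanding the sums in parentheses writes each of (A), (B) and (C) as a sum of two terms, of order $\delta$ or $\delta+2$.

\begin{proposition}\label{prop:good}
All these terms are $J$-good.
\end{proposition}

\begin{proof}
Each term has the form $U_mG_{r,s}Z$, where $Z$ is a product of factors $S_n$ and $C_n$, the pair $(r,s)$ is admissible, and $m\in\{\ell,s_0+a\}$. Put $R=2r+1$. Then $m$ is as in \eqref{eq:nuU}, and all indices in the denominator are at most $R$. We apply Lemma~\ref{lem:origin}, so let $1/R\le t\le1$. The function $\nu_t(W_2W_4)$ takes the following values:
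\begin{equation}\label{eq:W24}
\begin{array}{c|cccccc}
t&(0,\frac15)&[\frac15,\frac13)&[\frac13,\frac12)&[\frac12,\frac35)&[\frac35,1)&1\\[2pt]\hline
\nu_t(W_2W_4)&0&1&2&3&4&6
\end{array}
\end{equation}

\emph{Case 1: $r\ge3$ and $s\ge2r+6$.} Let $\lambda=\fl{(s-5)/R}\ge1$, $y=(r-2)\lambda$ and $h=\fl{Rt}$. We have
\[
G_{r,s}=\frac1{W_2W_4}\prod_{i=1}^{r-2}\frac{W_{s+2i}}{W_{2i+4}},
\]
and $\nu_t(W_2W_4)\le\fl{7t}\le h$. Hence \eqref{eq:nuW} and \eqref{eq:nuU} give $\nu_t(U_mG_{r,s})\ge(y-1)h+1\ge y$. It remains to show that $y\ge J$. If not, then $b\ge4y+7$, and \eqref{eq:P} gives $P\ge2(2y+3)^2$. On the other hand, with $g=r-2$, admissibility gives
\[
P<r\bigl(R(\lambda+1)+2\bigr)=2g^2\lambda+2g^2+9g\lambda+11g+10\lambda+14\le4y^2+30y+14.
\]
These bounds are incompatible, since $4y^2-6y+4>0$.

\emph{Case 2: $r\ge3$ and $s<2r+6$.} Admissibility gives $s+2r\ge4\beta+2$. Hence $r=\beta$ and $s>R$. If $\beta\ge4$, Lemma~\ref{lem:pair} with $n=r-2$, $g=2$ and $\lambda=1$ gives $\nu_t(U_mG_{r,s})\ge\beta-3\ge J$.

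If $\beta=3$, then $s\in\{8,10\}$ and $P<24$. For $b=7$ we would have $a\in\{3,5\}$ and $a\mid c$, so $c\ge9$ and $P=3\sigma\ge24$. Therefore $b=6$, $J=0$, and $m\ge7$ is odd. Now
\[
\kappa(U_mG_{3,s})\ge\kappa(U_7)+\kappa(W_{10})-\kappa(W_2W_4W_6)=144+462-302>0.
\]

\emph{Case 3: $r=2$.} Then $a=3$. By \eqref{eq:Delta} and $j\ge i-2$, both terms of (B) contain a factor $S_l$ with $l\ge2i$, namely $S_iC_i=S_{2i}$ or $S_{2f+i+j+1}$.

Suppose that $b\le6$, so $J=0$. We need $\kappa(U_mZ)\ge\kappa(W_2W_4)=120$. If $m\ge7$ is odd or $m\ge14$ is even, then $\kappa(U_m)\ge144$. The only other possibility is $m=5$, with $b=4$ and a term from (B) or (C). Then $Z$ has a factor $S_l$ with $l\ge8$, and $\kappa(U_5S_l)\ge72+63$.

Suppose that $b\ge7$, so $J\ge1$. Then $Z$ has a factor $S_l$ with $l\ge10J$. For (B) this follows from $i\ge5J$, and for (A) from $s_0+2>d\ge3b$. Hence $\nu_t(S_l)$ is at least $J$, $2J$, $3J$ for $t\ge\frac15$, $\frac25$, $\frac35$, respectively. Also, $m\ge9$ is odd or $m\ge16$ is even, so $\nu_t(U_m)$ is at least $1$, $2$, $4$ for $t\ge\frac15$, $\frac13$, $1$, respectively. Comparison with \eqref{eq:W24} gives $\nu_t(U_mG_{2,s}S_l)\ge J$ for $t\ge\frac15$.
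\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $\beta'=\fl{(b-1)/2}$. Then $\beta'\le2J+2$. By Corollary~\ref{cor:criterion} and Proposition~\ref{prop:good}, it suffices to show that (A), (B) and (C) have cost at most $\delta+\beta'+3$. We count factors as in Lemma~\ref{lem:cost}.

The factors $S_h$ of $K_{n,s}$ together cost nothing, and its $n$ denominators $C_h$ cost $n$. By \eqref{eq:Y}, the cost of (A) is therefore at most $n_0+3\le\beta'+3$. The cost of (C) is at most $\beta$. In (B), the factor $C_1U_\ell=E_\ell$ costs $\delta$, the factor $\Delta$ costs $3$, and $G_{r,s}$ costs $r$. We have $r\le\beta'$ unless $b$ is even and $r=\beta$. In that case $E_\ell=C_{b+1}$ cancels a denominator of $G_{r,s}$, which saves one unit.
\end{proof}

\section{Lucas binomial differences for even \texorpdfstring{$a$}{a}}\label{sec:even}

Let $a$ be even, so that $D=L_{a,d}-L_{b,c}$ is an even polynomial in $x$. In Subsection~\ref{sec:constant} we show that $D(0)<0$ outside the families of Theorem~\ref{thm:even}. In Subsection~\ref{sec:even-proof} we prove $e$-positivity within them. Put
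\[
u:=b-a,\qquad v:=c-a,\qquad k:=a+d-b-c.
\]
The equation $ad=bc$ is equivalent to $uv=ka$. In particular, at most one of $u$ and $v$ is odd.

\subsection{The constant term}\label{sec:constant}

\begin{proposition}\label{prop:constant}
If none of \textup{(i)--(iv)} holds, then $D(0)<0$.
\end{proposition}

\begin{proof}
For even $rs$, \eqref{eq:binet} and \eqref{eq:cheb} give $L_{r,s}(0)=\binom{\fl{r/2}+\fl{s/2}}{\fl{r/2}}$. Let $\alpha=a/2$, $\gamma=\fl{c/2}$ and $u'=\fl{u/2}$. Let $k'=\fl{k/2}$ if $u$ and $v$ are even, and $k'=\lceil k/2\rceil$ otherwise. Cancelling factorials, we find
\begin{equation}\label{eq:Theta}
\Theta:=\frac{L_{b,c}(0)}{L_{a,d}(0)}=\prod_{i=1}^{u'}\frac{\gamma+i}{\alpha+i}\,\prod_{i=1}^{k'}\frac{\gamma+u'+i}{\alpha+\gamma+u'+i}.
\end{equation}
We use the standard bounds $2(B-A)/(A+B)\le\log(B/A)\le(B-A)/\sqrt{AB}$ for $0<A\le B$. Put $y=\gamma+u'+1$. Apply the lower bound and convexity to the first product, and bound each factor of the second product below by its first factor. This gives
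\[
\log\Theta\ge\frac{2u'(\gamma-\alpha)}{\alpha+y}-\frac{k'\alpha}{\sqrt{y(\alpha+y)}}.
\]
Thus $\Theta>1$ whenever
\begin{equation}\label{eq:suff}
4u'(\gamma-\alpha)/a>k'\sqrt{1+\alpha/y}.
\end{equation}
Here $\alpha/y<a/c=u/(u+k)$. If $u$ and $v$ are even, the left side of \eqref{eq:suff} is $k\ge2k'$, and we are done.

Otherwise let $o$ be the odd one of $u$ and $v$. The left side of \eqref{eq:suff} is then $k(1-1/o)$. The case $o=1$ is (i), and the case $k=1$ is (ii), so $o\ge3$ and $k\ge2$. Since $u\le o$, it suffices to have
\begin{equation}\label{eq:ok}
\Bigl(\frac{k}{\lceil k/2\rceil}\Bigr)^2\Bigl(1-\frac1o\Bigr)^2\ge1+\frac o{o+k}.
\end{equation}
For even $k$ this holds: the left side is $16/9>8/5$ for $o=3$, and exceeds $2$ for $o\ge5$. Among odd $k$, the left side increases with $k$ and the right side decreases. Substitution verifies \eqref{eq:ok} for $(o,k)=(3,7),(5,5),(7,5)$. For $k=3$ and $o\ge9$, the left side is at least $\frac94-\frac9{2o}\ge2-\frac3{o+3}$.

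There remain $(o,k)=(3,3),(3,5),(7,3),(5,3)$, where $\{u,v\}=\{o,ka/o\}$. The first is (iii). In the other three, $a=2om$ with $m\ge1$. Formula \eqref{eq:Theta} does not require $b\le c$, so we may evaluate it with $u=o$. We obtain, respectively,
\begin{gather*}
\frac{\prod_{i=1}^4(8m+i)}{(3m+1)\prod_{i=2}^4(11m+i)},\qquad
\frac{\prod_{i=1}^5(10m+i)}{(17m+4)(17m+5)\prod_{i=1}^3(7m+i)},\\
\frac{\prod_{i=1}^4(8m+i)}{(5m+1)(5m+2)(13m+3)(13m+4)}.
\end{gather*}
The numerators minus the denominators are
\begin{gather*}
m(103m^3+522m^2+293m+42),\\
m(873m^4+12555m^3+10905m^2+3105m+282),\\
m(-129m^3+310m^2+237m+38).
\end{gather*}
The first two are positive. The third is positive for $m\le3$, and $m\ge4$ is (iv).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}\label{sec:even-proof}

In the families (ii)--(iv), $d$ is even and $k$ is odd. When $k<a$, removing the common factors in \eqref{eq:binet} gives
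\begin{equation}\label{eq:QQ}
D=\frac{L_{a-k,d}\,(Q-Q')}{E_{a-k+1}\cdots E_b},\qquad
Q:=\prod_{i=a+1}^bE_i\prod_{i=b+c+1}^{a+d}E_i,\qquad Q':=\prod_{i=c+1}^dE_i.
\end{equation}
We say that $Z$ has \emph{type $g$} if it is a nonnegative combination of products of factors $S_n$ and $C_n$, $n\ge1$, where each product has $g$ or $g+2$ factors $S_n$.

\begin{lemma}\label{lem:few}
Suppose that $d$ is even and $D=L_{2n+1,d}Z/(E_{2n+2}\cdots E_N)$, where $g=\fl{N/2}-n\ge1$ and $Z$ has type $g$. Then $D$ has cost at most $\fl{(N-1)/2}+g+2$. It is $e$-positive if some positive integer $\lambda$ satisfies
\begin{equation}\label{eq:few}
\lambda(2n+2g+1)<d,\qquad \lambda n\ge g,\qquad \fl{(N-1)/2}+3g\le2\lambda n+5.
\end{equation}
\end{lemma}

\begin{proof}
We have $C_1L_{2n+1,d}=C_{d+1}K_{n,d}$. The cost comes from the $\fl{(N-1)/2}$ denominators $C_3,C_5,\ldots$ and from at most $g+2$ factors $S_h$ in each product of $Z$. The resulting terms have order $0$ or $2$. Under \eqref{eq:few}, they are $J$-good with $J=\lambda n-g+1$, by Lemmas~\ref{lem:pair} and~\ref{lem:origin}, and the cost is at most $2J+5$. Apply Corollary~\ref{cor:criterion}.
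\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The coefficient of $e_2^{ad/2}$ in $D$ is $D(0)$. By Proposition~\ref{prop:constant}, it remains to prove $e$-positivity in the four families. Family (i) is covered by Lemma~\ref{lem:adjacent}.

\smallskip
\emph{Family (ii).} Here $a=uv$ and $d=a+u+v+1$, so $u$ and $v$ have opposite parity. We may assume $2\le u<v$. For $0\le i\le u$, let
\[
Q_i:=E_{a+1}\cdots E_{a+i}\cdot E_{c+i+1}\cdots E_{c+u}\cdot E_{d+vi},
\]
so that $Q_u=Q$ and $Q_0=Q'$. For even $i\ge2$, put $f=2a+2i-1$ and $l=d+vi$. Then $Q_i-Q_{i-2}$ is the product of the common factors and
\[
(S_f+S_1)S_l-\bigl(S_{f+2v}+(-1)^vS_1\bigr)S_{l-2v}=S_{2v}S_{f+2v-l}+S_1\bigl(S_l-(-1)^vS_{l-2v}\bigr).
\]
The last bracket is $S_vC_{l-v}$ or $C_vS_{l-v}$, and $f+2v-l=(v-2)(u-i)+u+v-2>0$. If $u$ is odd, then $Q_u-Q_{u-1}$ is the product of the common factors and
\[
C_bS_{a+d}-C_{b+v}S_{a+d-v}=S_vC_{a+1}.
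\]
These identities preserve the number of factors $S_h$. Hence $Q-Q'$ has type $g=\fl{u/2}+1$. Apply Lemma~\ref{lem:few} to \eqref{eq:QQ} with $n=a/2-1$, $N=b$ and $\lambda=1$. The first condition in \eqref{eq:few} holds because $d>b$ is even. The other two follow from $a\ge u(u+1)\ge4u-2$.

\smallskip
\emph{Family (iii).} Here $d=2a+6$. Let
\[
Z:=S_{3a+4}C_{3a+5}S_{3a+6}-S_{a+1}C_{a+2}S_{a+3}C_{2a+1}C_{2a+3}C_{2a+5}.
\]
We have $S_{3a+4}=S_{a+3}C_{2a+1}+S_{a-2}$ and
\[
C_{3a+5}S_{3a+6}-S_{a+1}C_{a+2}C_{2a+3}C_{2a+5}=S_1S_{a+4}S_{3a+4}-S_{a-2}C_{a+1},
\]
both sides of the latter identity being $S_1C_{4a+8}-S_{2a+1}+S_3$. Therefore
\begin{equation}\label{eq:Z}
Z=S_1S_{a+3}S_{a+4}S_{3a+4}C_{2a+1}+S_{a-2}\bigl(S_{3a+6}C_{3a+5}-S_{a+3}C_{a+1}C_{2a+1}\bigr).
\end{equation}
The bracket equals
\[
(S_{3a+6}-S_{2a+6})C_{3a+5}+S_{a+3}(C_{a+3}-C_{a+1})C_{3a+5}+S_{a+3}C_{a+1}(C_{3a+5}-C_{2a+1}).
\]
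Since $S_{i+2j}-S_i=S_jC_{i+j}$ and $C_{i+2j}-C_i=S_jS_{i+j}$, we see that $Z$ has type $2$.

For $a=2$, \eqref{eq:binet} and \eqref{eq:Z} give $D=Z/(C_1S_2S_{10})=U_6U_{10}$. For $a\ge4$ we have $Q-Q'=E_{a+1}E_{a+2}E_{a+3}Z$, so
\[
D=\frac{L_{a-3,d}\,Z}{E_{a-2}E_{a-1}E_a}.
\]
If $a\ge6$, then \eqref{eq:few} holds with $n=a/2-2$, $N=a$ and $g=\lambda=2$. If $a=4$, then $D=U_{15}Z/(S_2C_3S_4)$ has cost at most $5$, and its terms have $\kappa>0$. Corollary~\ref{cor:criterion} applies with $J=0$.

\smallskip
\emph{Family (iv).} The conditions \eqref{eq:few} hold with $n=5m-2$, $N=b$, $g=4$ and $\lambda=1$. It therefore suffices to show that $Q-Q'$ has type $4$. For $i\in\{0,2\}$, let
\begin{align*}
A_i&:=C_{10m+1+i}S_{10m+2+i}C_{18m+5+i}S_{26m+6+i},\\
B_i&:=C_{16m+1+i}S_{16m+2+i}C_{16m+5+i}S_{16m+6+i}.
\end{align*}
Then $Q'=B_0B_2$, and
\[
Q-Q'=(Q-A_0A_2)+(A_0-B_0)A_2+B_0(A_2-B_2).
\]
The first summand has type $4$, because $C_{10m+5}C_{26m+7}-C_{18m+5}C_{18m+7}=S_{8m}S_{8m+2}$. We show that $A_i-B_i$ has type $2$. Multiplying the factors in pairs gives
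\begin{align*}
A_i-B_i&=S_{20m+3+2i}S_{8m+1}-S_{12m}S_{12m+8}\\
&\quad+S_1\bigl(S_{44m+11+2i}+S_{8m+1}-S_{32m+3+2i}-S_{32m+11+2i}-S_1\bigr).
\end{align*}
Write $(A_i-B_i)/S_1^2=\pi_0+\sum_{j\ge1}\pi_jC_{2j}$. With $y_+=\max(y,0)$, we have
\[
\pi_j=\min\bigl(8m+1,(14m+2+i-j)_+\bigr)-\min\bigl(12m,(12m+4-j)_+\bigr)+\chi_j.
\]
Here $\chi_j=1$ for $16m+5+i<j\le22m+5+i$, while $\chi_j=-1$ for $j=0$ and for $4m<j\le16m+1+i$, and $\chi_j=0$ otherwise.

It follows that $\pi_j<0$ for $j<4m+4$, and $\pi_j\ge0$ for $4m+4\le j\le14m+1+i$. After that come $2m$ entries $-1$, four zeros, $6m$ entries $1$, and then only zeros. Hence the tails $\Pi_j:=\sum_{l\ge j}\pi_l$ are nonnegative for $j\ge4m+4$. For $1\le j<4m+4$, we have
\[
2\Pi_j\ge\pi_0+2\Pi_1=\lim_{\xi\to1}\frac{A_i-B_i}{S_1^2}=16m(m-4+i)\ge0.
\]
Since $C_{2j}-C_{2j-2}=S_1S_{2j-1}$, summation by parts yields
\[
A_i-B_i=16m(m-4+i)S_1^2+\sum_{j\ge1}\Pi_jS_1^3S_{2j-1},
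\]
which has type $2$.
\end{proof}

\section{Positivity in a smaller cone}\label{sec:cone}

By Theorem~\ref{thm:odd} and Lemma~\ref{lem:adjacent}, we may assume that $a$ is even and $u\ge2$, with $u,v,k$ as in Section~\ref{sec:even}. Subsection~\ref{sec:zeros} reduces membership in $\cC(\theta)$ to a numerical inequality, and Subsection~\ref{sec:cone-proof} verifies it.

\subsection{A zero-free half-plane}\label{sec:zeros}

For $|q|<1$, write
\[
\qbinom{b+c}{b}_q\Big/\qbinom{a+d}{a}_q=\exp\Lambda(q),\qquad \Lambda(q):=-\sum_{i>a}\epsilon_i\log(1-q^i).
\]
Here $\epsilon$ is the indicator function of $(a,b]\cup(d,a+d]$ minus that of $(c,b+c]$, so $|\epsilon_i|\le1$. We have
\[
(1-q)q^{-a-1}\sum_i\epsilon_iq^i=1-q^u-q^v+q^{u+v+k}+q^{a+u+v}(1-q^k),
\]
and $|\log(1-z)+z|\le|z|^2/(2-2|z|)$ for $|z|<1$. Hence, for $0<|q|\le\rho<1$,
\begin{equation}\label{eq:Lambda}
\bigl|(1-q)q^{-a-1}\Lambda(q)-(1-q^u-q^v+q^{u+v+k})\bigr|\le\varepsilon,
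\end{equation}
where
\[
\varepsilon:=(1+\rho)\rho^{a+u+v}+\frac{\rho^{a+1}}{2(1-\rho)(1-\rho^{a+1})}.
\]

\begin{lemma}\label{lem:zeros}
If $\eta:=\rho^u+\rho^v+\rho^{u+v+1}+\varepsilon<1$, then $D\in\cC(\theta)$ for $\theta=\rho+\rho^{-1}-2$.
\end{lemma}

\begin{proof}
Let $0<|q|\le\rho$. By \eqref{eq:Lambda}, $|(1-q)q^{-a-1}\Lambda(q)-1|<1$. Since $\varepsilon<1$, this gives $0<|\Lambda(q)|<2\rho^{a+1}/(1-\rho)<4$. Thus $\exp\Lambda(q)\ne1$.

Now let $x$ be complex with $\operatorname{Re}x^2>\theta$. Choose $\xi$ with $x=\xi-\xi^{-1}$ and $|\xi|\ge1$, and put $q=-\xi^{-2}$. Then $|q|+|q|^{-1}\ge|x^2+2|>\rho+\rho^{-1}$, so $|q|<\rho$. By \eqref{eq:binet}, $D(x)\ne0$.

As a polynomial in $x^2-\theta$, therefore, $D$ has all its zeros in the closed left half-plane. It is real, and monic by Theorem~\ref{thm:known}. Such a polynomial is a product of linear and quadratic factors with nonnegative coefficients. Restoring $e_2$ completes the proof.
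\end{proof}

Put $\tau_0:=\log(1+\sqrt2)$ and $\phi(\tau):=1-e^{-\tau}\coth(\tau/2)$. Then $\sinh\tau_0=1$, $\phi(\tau_0)=0$, and $\phi$ is increasing.

\begin{lemma}\label{lem:uv}
If $\tau_0\le\tau\le1$ and $\rho\le\exp(-\tau/\sqrt a)$, then $1-\rho^u-\rho^v-\rho^{u+v}\ge\phi(\tau)(1-\rho^2)$.
\end{lemma}

\begin{proof}
Write $\rho^u=e^{-A}$ and $\rho^v=e^{-B}$. Then $A\le B$, and $AB\ge\tau^2$ because $uv\ge a$. The left side equals $(1-\rho^u)(1-e^{-B}\coth(A/2))$. With $y=\tau^2/B\le\min(A,\tau)$, we have $e^{-B}\coth(A/2)\le e^{-\tau^2/y}\coth(y/2)$. The logarithmic derivative of the last function is $\tau^2/y^2-1/\sinh y$. It is nonnegative on $(0,\tau]$, since $y^{-2}\sinh y$ decreases there and $\sinh\tau\ge1$. So the function is at most its value $1-\phi(\tau)$ at $y=\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}\label{sec:cone-proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
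Define $\rho\in(0,1)$ by $(1-\rho)^2=\rho/a$, so that $\theta=1/a$ in Lemma~\ref{lem:zeros}. The quantity $\eta$ increases with $\rho$ and decreases with $u$ and $v$. For $a\le10$, the conditions $2\le u\le v$ and $a\mid uv$ give the following bounds:
\[
\begin{array}{c|ccccc}
a&2&4&6&8&10\\\hline
\text{lower bound for }v&2&2&3&4&5\\
\text{upper bound for }\rho&1/2&0.61&2/3&0.704&0.73\\
\text{upper bound for }\eta&0.70&0.98&0.95&0.92&0.90
\end{array}
\]
Let $a\ge12$, and write $\rho=e^{-y}$. Then $\rho\ge3/4$ and $y\sqrt a=y/(2\sinh(y/2))>0.99$. Since $\phi(0.99)>0.18$, Lemma~\ref{lem:uv} gives $1-\eta\ge0.18(1-\rho^2)-\varepsilon$. Using $u+v\ge2\sqrt a$, we find
\[
\frac{\varepsilon}{1-\rho^2}=\rho^a\Bigl(\rho^{u+v}\sqrt{a/\rho}+\frac{a}{2(1+\rho)(1-\rho^{a+1})}\Bigr)\le(0.05a+0.3a)\,e^{-0.99\sqrt a}<0.14.
\]
Thus $\eta<1$ in every case, and $D\in\cC(1/a)$.

For (a), choose $\tau\in(\tau_0,1]$ with $\tau^2<C$, and let $\rho=\exp(-\tau/\sqrt a)$. Then $\varepsilon=O(\sqrt a\,e^{-\tau\sqrt a})$ uniformly in $b$ and $c$, while $\phi(\tau)(1-\rho^2)$ has order $a^{-1/2}$. By Lemma~\ref{lem:uv}, $\eta<1$ for large $a$. Since $\rho+\rho^{-1}-2\sim\tau^2/a$, Lemma~\ref{lem:zeros} proves (a).

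For (b), we have $u=v=m$ and $k=1$. Let $\tau=\sqrt C<\tau_0$, $\rho=\exp(-\tau/m)$ and $q=-\rho$. As $m\to\infty$ through even values, $\varepsilon\to0$, and \eqref{eq:Lambda} gives
\[
(1-q)q^{-a-1}\Lambda(q)\longrightarrow1-2e^{-\tau}-e^{-2\tau}<0.
\]
Since $q^{a+1}<0$, we have $\Lambda(q)>0$ for large even $m$. Hence $D(x)<0$ at $x=2\sinh(\tau/(2m))$. This $x$ is positive and satisfies $x^2>C/a$, so every element of $\cC(C/a)$ is nonnegative there. Therefore $D\notin\cC(C/a)$.
\end{proof}

\end{document}
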